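\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}
\newcommand{\fp}[1]{\Big\langle #1\Big\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Pomeron--Odderon reggeon field theory at two loops}

\vspace{8mm}
{\bf Abstract}
\end{center}
The $\epsilon$-expansion of reggeon field theory with a Pomeron and an Odderon is known at one loop. We compute the two-loop renormalization group functions in closed form, for arbitrary slope ratio and Odderon--Pomeron coupling, and to first order in the coupling which creates Odderon pairs. This gives the $O(\epsilon^2)$ exponents of the fixed point of Bartels, Contreras and Vacca, including its third relevant eigenvalue and the eigenvalue which controls Odderon number conservation. At the infrared attractive fixed point we find
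$\eta_O=-\frac{\epsilon}{12}\big[1+\frac{\epsilon}{288}(49+128\ln2-38\ln\frac43)\big]$,
and we show that there the Odderon trajectory is linear to all orders in $\epsilon$. An extrapolation to two transverse dimensions suggests that the Odderon propagator grows with rapidity like $Y^{0.12}$, against $Y^{0.23}$ for the Pomeron.

\section{Introduction}

Some years ago Bartels, Contreras and Vacca (BCV) \cite{BCV} added an Odderon to reggeon field theory and studied its infrared limit with the functional renormalization group. They found a fixed point at which the two slopes are comparable and the number of Odderons is conserved. Its exponents were obtained at first order in $\epsilon=4-D$ and estimated in $D=2$ from polynomial truncations. Besides the two intercepts a third direction appeared to be relevant. Since it depends on the lowest order anomalous dimensions, they asked for a more accurate analysis.

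The one-loop flow was later studied in detail by Braun, Kuzminskii and Vyazovsky (BKV) \cite{BKV1,BKV2,BKV3}. They found five real fixed points. At two of them the Odderon interacts with a self-interacting Pomeron. One is the BCV point, whose extra instability they confirmed. The other, called $g_c^{(3)}$ in \cite{BKV3}, is the only purely attractive fixed point. The ratio of the Odderon and Pomeron slopes vanishes there, and we call it the flat point. Without pair creation the model is also that of a secondary trajectory dressed by Pomerons, whose lowest order analysis goes back to Abarbanel and Sugar \cite{AS}.

For the Pomeron alone, which is in the universality class of directed percolation, the expansion is known at two loops \cite{BD,Janssen,JT} and numerically at three \cite{three}. At $\epsilon=2$ the two-loop terms of the anomalous dimensions are comparable with the one-loop terms. For the Odderon we know of no calculation beyond one loop, and the recent account \cite{BKV3} stays at that order.

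In this paper we supply the two-loop terms. Our main results are the flow equations (\ref{flow}), with the coefficients (\ref{V}), (\ref{W}), (\ref{eta}) and (\ref{zeta}), and the exponents (\ref{resBCV}) and (\ref{resflat}) of the two fixed points. The $O(\epsilon)$ terms of these exponents are those of \cite{BCV,BKV1}, while the $O(\epsilon^2)$ terms are new. The tools are standard: a constant background field, used for directed percolation in \cite{JKO}, and infrared rearrangement \cite{Vlad}. Together they reduce all graphs to a few elementary integrals.

Section 2 defines the model and section 3 derives and checks the flow. The fixed points are treated in section 4, and section 5 discusses the physical dimension. Two appendices contain the integrals and the arithmetic.

\section{The setup}

Near $D=4$ only the cubic part of the potential of \cite{BCV} is needed,
\begin{equation}
i\lambda\,\psi^\dagger(\psi+\psi^\dagger)\psi+i\lambda_2\,\chi^\dagger(\psi+\psi^\dagger)\chi
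+\lambda_3(\psi^\dagger\chi^2+\chi^{\dagger2}\psi),
\end{equation}
where $\psi$ is the Pomeron (P) and $\chi$ the Odderon (O). We substitute $\psi\to-i\psi$ and $\chi\to e^{i\pi/4}\chi$, with the inverse phases for $\psi^\dagger,\chi^\dagger$. In units $\alpha'_P=1$ the Lagrangian becomes
\begin{align}
\mathcal L={}&\psi^\dagger(\partial_\tau-\nabla^2+m)\psi+\chi^\dagger(\partial_\tau-r\nabla^2-\mu_O)\chi\nonumber\\
&+\lambda\big[\psi^\dagger\psi^2-\psi^{\dagger2}\psi+\chi^\dagger\chi\,(x\psi-y\psi^\dagger)
-w(\chi^{\dagger2}\psi+\psi^\dagger\chi^2)\big].\label{L}
\end{align}
Here $m=-\mu_P$, $r=\alpha'_O/\alpha'_P$, $w=\lambda_3/\lambda$ and $x=y=\lambda_2/\lambda$. We keep $x$ and $y$ independent in section 3, because this allows several checks. Our abbreviations are
\begin{equation}
s=1+r,\quad \rho=\frac rs,\quad \Delta=1+2r,\quad
L=\ln\frac{s^2}{\Delta},\quad \ell=\ln\frac{2s}{\Delta},\quad \Lambda=\ln\frac43 .
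\end{equation}

We use minimal subtraction at the scale $k=e^t$. The loop parameter is $u=\lambda^2k^{-\epsilon}S_D/(2\pi)^D$, with $S_D$ the area of the unit sphere in $\mathbb R^D$. As in \cite{BCV}, $\eta=-\partial_t\ln Z$ and $\zeta=-\partial_t\ln\alpha'$, and negative eigenvalues of the stability matrix are relevant.

At $w=0$ the Odderon number is conserved and closed Odderon loops vanish by causality. The Pomeron sector is then the pure Pomeron theory, for which
\begin{equation}
\eta_P=-\frac u2+\Big(\frac34-\frac{9\Lambda}8\Big)u^2,\qquad
\zeta_P=\frac u4-\frac{17-2\Lambda}{64}u^2,\qquad
\gamma_\lambda=-2u+\frac72u^2 .\label{DP}
\end{equation}
These follow from Eqs.~(57), (58) of \cite{JT}, whose coupling is $2u$. The function $\gamma_\lambda$ is $-\partial_t\ln$ of the triple Pomeron vertex before the fields are rescaled. Hence
\begin{equation}
\dot u=-u(\epsilon-3u+bu^2),\qquad b=\frac{169+106\Lambda}{32},\qquad
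u_*=\frac\epsilon3+\frac{b\epsilon^2}{27},\label{ustar}
\end{equation}
and the dynamical exponent is $z=2-\zeta_P(u_*)$.

\section{RG flow}
\subsection{Flow equations}

The remaining equations have the form
\begin{equation}
\dot x=-x(uV_1+u^2V_2),\quad
\dot w=-w(uW_1+u^2W_2),\quad
\dot r=r(\zeta_P-\zeta_O)\equiv-r(uR_1+u^2R_2).\label{flow}
\end{equation}
The equation for $y$ follows by rapidity reversal, $x\leftrightarrow y$. We omit corrections of relative order $w^2$. They affect neither the position nor the eigenvalues of a fixed point with $w=0$.

We use rapidity-ordered perturbation theory. A graph with $n$ vertices equals $(-1)^{n-1}$ times the product of its vertices, divided by the energies of its $n-1$ intermediate states. In units of $\lambda$ the vertices are $2$ for $PP\to P$, $-2$ for $P\to PP$, $x$ for $OP\to O$ and $-y$ for $O\to OP$. Each loop gives $u\int_p$, where $\int_p=\int d^Dp/S_D$.

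After differentiation with respect to external parameters all graphs are logarithmic. Their overall counterterms do not depend on the infrared regulator, so we set masses and external variables to zero and cut off one momentum at $|p|>1$. A one-loop integrand $a/p^4$ then gives exactly $a/\epsilon$.

A two-loop integrand $f$ depends on $X_i=p_i^2$, where $p_0+p_1+p_2=0$. We shall write it as a sum of terms, each non-integrable at $p_i\to0$ for at most one $i$. For such a term we integrate over the other loop momentum at $|p_i|=1$ and write the result as
\begin{equation}
\frac{c[f]}{\epsilon}+\langle f\rangle+O(\epsilon).
\end{equation}
The last integral, over $|p_i|>1$, multiplies this by $1/2\epsilon$. The graphs with one-loop counterterms are pure double poles. The simple pole of the two-loop counterterm is therefore $-u^2\langle f\rangle/2\epsilon$. For a coefficient $F$ of the effective action, with $a$ and $f$ normalized to its tree value, this means
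\begin{equation}
-\partial_t\ln F=a\,u+\langle f\rangle\,u^2 .\label{rule}
\end{equation}

Let $C=rX_0+X_1+X_2$ be the energy of the state $O(p_0)P(p_1)P(p_2)$. The integrals we need are derived in appendix A:
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & 1/f & \langle f\rangle & c[f]\\ \hline
I_1 & X_0^3C & \Delta(L-2\ell)/16 & -\Delta/8\\
I_2 & X_1^3C & -\Delta L/(2s^3) & -\Delta/s^3\\
I_3 & X_0^2X_1C & (1-L-2r\ell)/4 & 1/2\\
I_4 & X_1^2X_0C & (1+L)/(2s)-\ell & 1/s\\
I_5 & X_1^2X_2C & (1-\Delta L/r^2)/(2s) & 1/s\\
I_6 & X_0X_1X_2C & L/(2r)+\ell & 0\\
K_1 & X_0^2C^2 & -(1+L-2\ell)/8 & 1/4\\
K_2 & X_1^2C^2 & -(1-L)/(2s^2) & 1/s^2\\
K_3 & X_0X_1C^2 & \ell/2 & 0\\
K_4 & X_1X_2C^2 & L/(2r^2) & 0\\
G_1 & X_0C^3 & 1/(8\Delta) & 0\\
G_2 & X_1C^3 & 1/(4s\Delta) & 0
\end{array}\label{table}
\end{equation}
The symbols in the first column stand for $\langle f\rangle$.

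We start from the inverse Odderon propagator $\Gamma_O=\omega+rq^2+\Sigma$, where $\omega$ is Laplace conjugate to rapidity. At $q=0$ the states $OP$ have energies $A_i=\omega+m+sX_i$, and the one-loop integrand of $\Sigma$ is $xy/A$. At two loops the sequence of states is $OP$, $OPP$, $OP$, and the integrand is
\begin{equation}
-\frac{xy}{2}\Big(\frac x{A_1}+\frac x{A_2}+\frac2{A_0}\Big)\frac1{\omega+2m+C}
\Big(\frac y{A_1}+\frac y{A_2}+\frac2{A_0}\Big).\label{Sig}
\end{equation}
The factor $1/2$ accounts for the identical Pomerons. By the symmetry $1\leftrightarrow2$ this is equivalent to
\begin{equation}
-\frac{xy}{\omega+2m+C}\Big[\frac{xy}{A_1^2}+\frac{xy}{A_1A_2}+\frac{2(x+y)}{A_0A_1}+\frac2{A_0^2}\Big].\label{Sig2}
\end{equation}
Its derivatives with respect to $\omega$ and $m$ have the finite parts $xy(\cA+\cB)$ and $xy(\cA+2\cB)$, where
\begin{align}
\cA&=\frac2{s^3}\big[xy(I_2+I_5)+(x+y)(I_3+I_4)+2I_1\big],\\
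\cB&=\frac1{s^2}\big[xy(K_2+K_4)+2(x+y)K_3+2K_1\big].
\end{align}

\subsection{$\beta$ functions}

The vertices $\chi^\dagger\chi\psi$ and $\chi^{\dagger2}\psi$ are the terms linear in a constant background $\lambda\psi=\phi$. This background adds to (\ref{L})
\begin{equation}
\phi\,\big(x\chi^\dagger\chi+2\psi^\dagger\psi-\psi^{\dagger2}-w\chi^{\dagger2}\big).\label{bg}
\end{equation}
The first term shifts $\omega$, and its effect on $x$ cancels against $Z_O$. The second shifts $m$ by $2\phi$.

For the third term we first integrate over the rapidity of the insertion:
\begin{equation}
2\phi\int_{-\infty}^{\min(\tau_1,\tau_2)}d\tau\,e^{-p^2(\tau_1-\tau)-p^2(\tau_2-\tau)}
=\frac{\phi}{p^2}\,e^{-p^2|\tau_1-\tau_2|}.
\end{equation}
The result is an ordinary line which leaves the earlier vertex through a $\psi$ leg and carries the extra factor $\phi/p^2$. Put $\Pi=1/X_1+1/X_2$ and $S=1/X_0+\Pi$. The insertion then has three effects:
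\begin{itemize}
\item the vertex $O\to OP(p_i)$ becomes $-(y-x\phi/X_i)$;
\item the vertex $P\to P(p_1)P(p_2)$ becomes $-2(1-\phi\Pi)$;
\item three Pomerons, of energy $C_1=X_0+X_1+X_2$, are created with amplitude $-2\phi S$.
\end{itemize}

At one loop this adds $-x^2\phi/(sp^4)$ to the integrand of $\Sigma$. At two loops (\ref{Sig}) is replaced, to first order in $\phi$, by
\begin{align}
-\frac{x}{2sC}\Big(x\Pi+\frac2{X_0}\Big)\Big[&\frac{\Pi}{s}\Big(y-\frac{x\phi}{X_1}\Big)\Big(y-\frac{x\phi}{X_2}\Big)
+\frac{2(1-\phi\Pi)}{sX_0}\Big(y-\frac{x\phi}{X_0}\Big)-\frac{2x\phi S}{C_1}\Big]\nonumber\\
&+\frac{2x^2\phi S}{sX_0^2C_1}.\label{Sigphi}
\end{align}
In the last term of the bracket, the first event after the creation of three Pomerons is an absorption by the Odderon. In the second line two of them merge first, and the energies are $C_1$, $2X_0$, $sX_0$. The only other possibility is that all three merge. That graph is one-particle reducible and is omitted.

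Let $x\phi\,\cN_1$ be the finite part of the $O(\phi)$ terms without $C_1$, and $x\phi\,\cN_2$ that of the terms with $C_1$. Multiplying out gives
\begin{equation}
\cN_1=\frac1{s^2}\big[x^2y(I_2+3I_5)+(2x^2+4y)I_3+4xy(I_4+I_6)+2xI_1\big].
\end{equation}
For $\cN_2$ we use $1/(CC_1)=(1/C-1/C_1)/((1-r)X_0)$. Integrals with $C_1$ are those of (\ref{table}) at $r=1$, where $I_3+I_4+I_6=\frac12$ and $I_1+2I_3=\frac12-\frac{27}{16}\Lambda$. Thus
\begin{equation}
\cN_2=\frac{2x}{s(1-r)}\Big[x\Big(I_3+I_4+I_6-\frac12\Big)+I_1+2I_3-r\Big(\frac12-\frac{27\Lambda}{16}\Big)\Big],
\end{equation}
which is regular at $r=1$. Since $x$ is a ratio to $\lambda$, we must subtract $\gamma_\lambda-\eta_P$. We obtain
\begin{equation}
V_1=\frac32-\frac{2y}{s^2}-\frac xs,\qquad
V_2=2y(\cA+2\cB)+\cN_1+\cN_2-\frac{11}4-\frac{9\Lambda}8 .\label{V}
\end{equation}

We next turn to the vertex $\chi^{\dagger2}\psi$ at first order in $w$. The last term of (\ref{bg}) is treated like the third and gives an Odderon line the factor $w\phi/(rp^2)$. A loop graph now starts with the creation of either $PPP$ or $P(p_0)O(p_1)O(p_2)$. The amplitude for the latter, divided by the tree amplitude $-2w\phi$, is
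\begin{equation}
Q=\frac1{X_0}+v\Pi,\qquad v=\frac{y}{2r}.
\end{equation}
There are three classes of graphs.

(i) One Odderon created at the first vertex is external. The term of $Q$ with the insertion on this leg is reducible, so $Q$ becomes $(1+v)/p^2$. The graphs are those of $\Sigma$, with this factor in place of the first emission, and they count twice. At one loop $a=-2x(1+v)/s$. At two loops
\begin{align}
T_1&=\frac{x(1+v)}{s^2}\fp{\frac1C\Big(x\Pi+\frac2{X_0}\Big)\Big(\frac y{X_1^2}+\frac y{X_2^2}+\frac2{X_0^2}\Big)}\nonumber\\
&=\frac{2x(1+v)}{s^2}\big[xy(I_2+I_5)+2xI_3+2yI_4+2I_1\big].
\end{align}

(ii) All three lines $PO_1O_2$ are internal, with energy $C'=X_0+rX_1+rX_2$. Put $C''=X_0+X_1+rX_2$. The graph can be completed in five ways:
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{9.2cm}|l}
$P$ splits and each Odderon absorbs one product & $2x^2/(s^2X_1X_2)$\\
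$O_1$ absorbs $P$, then a Pomeron is exchanged either way & $x^2y/(rsX_2^2)$\\
$O_1$ emits a Pomeron towards $O_2$ and later absorbs $P$ & $x^2y/(s^2X_0X_2)$\\
$O_1$ emits, the two Pomerons merge, $O_2$ absorbs & $2xy/(sX_2C'')$\\
$O_1$ emits, then $O_2$ absorbs both Pomerons & $x^2y(X_0^{-1}+X_1^{-1})/(sC'')$
\end{tabular}
\end{center}
In the first and third rows the two orders of absorption have been added, using $(A+B)^{-1}(A^{-1}+B^{-1})=(AB)^{-1}$. Each row is multiplied by $Q/C'$, and the last four count twice because of $1\leftrightarrow2$.

Integrals with $C'$ are $I_n'=I_n(1/r)/r$. With $1/(C'C'')=(1/C'-1/C'')/((1-r)X_1)$ the sum is
\begin{align}
T_2={}&\frac{2x^2}{s^2}(I_6'+2vI_5')+\frac{2x^2y}{rs}\big[I_4'+v(I_2'+I_5')\big]
+\frac{2x^2y}{s^2}\big[I_3'+v(I_4'+I_6')\big]+\frac{2xy\,(\Theta'-\Theta)}{s(1-r)},\nonumber\\
\Theta'={}&(2+vx)I_6'+xI_3'+x(1+v)I_4'+v(4+x)I_5'+vxI_2',\nonumber\\
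\Theta={}&(2+vx)I_6+2vI_3+v(2+x)I_4+x(2+v)I_5+vxI_2 .
\end{align}

(iii) The graph starts with $PPP$, and one Pomeron later turns into the pair. If both Odderons absorb a Pomeron, we get $(x^2/s^2)\langle S/(X_1X_2C_1)\rangle=x^2/(2s^2)$ for each of the two assignments. Otherwise one Odderon is external. The graphs are then those of $x\cN_2$, with the first absorption replaced by the pair vertex, and they count twice. Hence
\begin{equation}
T_3=\frac{x^2}{s^2}+2\cN_2 .
\end{equation}

Subtracting $\eta_O$, given below, and $\gamma_\lambda-\eta_P$, we find
\begin{equation}
W_1=\frac32-\frac{2x(1+v)}s+\frac{xy}{s^2},\qquad
W_2=T_1+T_2+T_3-xy(\cA+\cB)-\frac{11}4-\frac{9\Lambda}8 .\label{W}
\end{equation}

\subsection{Anomalous dimensions}

The $\omega$ derivative of $\Sigma$ gives directly
\begin{equation}
\eta_O=-\frac{xy}{s^2}\,u+xy(\cA+\cB)\,u^2 .\label{eta}
\end{equation}
For the slope we route the external momentum so that the Pomeron of each $OP$ state carries $\rho q$. Then $A_i\to A_i+\rho q^2$, with no term linear in $q$. In particular the one-loop graph contains no factor $1/D$, and (\ref{rule}) applies.

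In the middle state $C\to C+2q\cdot n+hq^2$. For the four terms of (\ref{Sig2}) we have
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & \text{fractions of $q$ on }p_0,p_1,p_2 & n & \rho-h\\ \hline
A_1^2 & 1/s^2,\ \rho,\ \rho/s & \rho^2p_1 & \rho^2/s\\
A_1A_2 & 1-2\rho,\ \rho,\ \rho & -r\rho\,p_0 & \rho^2(1-r)\\
A_0A_1 & 1/s,\ \rho,\ 0 & -\rho\,p_2 & 0\\
A_0^2 & 1/s,\ \rho/2,\ \rho/2 & \rho\,p_0/2 & \rho^2/2
\end{array}
\end{equation}
The operator $\partial_{q^2}-\rho\,\partial_\omega$ annihilates the $A_i$ and turns $1/C$ into $(\rho-h)/C^2+(4/D)n^2/C^3$. The last term has no subdivergence, so we may put $D=4$ in it. Numerators which do not cancel are removed with $C=rX_0+X_1+X_2$. The finite part is $-xy\rho^2\cC$, where
\begin{equation}
\cC=\frac1{s^2}\Big\{xy\Big[\frac{K_2}s+K_4+(\rho^2-2r)G_2\Big]+2(x+y)(K_3-G_1-rG_2)+K_1+\frac{G_1}2\Big\}.
\end{equation}
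Therefore $r(\eta_O+\zeta_O)=\rho\,\eta_O-xy\rho^2\cC u^2$, that is
\begin{equation}
\zeta_O=-\rho\,\eta_O-\frac{xy\,r}{s^2}\,\cC\,u^2 .\label{zeta}
\end{equation}
With (\ref{DP}) this fixes $R_1=xyr/s^3-1/4$ and $R_2$.

\subsection{Checks}

For $x=y$ the one-loop terms agree with \cite{BKV1}. The two-loop terms pass four tests.

\emph{Two colors.} Consider Janssen's colored directed percolation \cite{Janssen} with equal slopes and the interaction $\sum_{i=1,2}[\psi_i^\dagger\psi_i(\psi_1+\psi_2)-\psi_i^{\dagger2}\psi_i]$. It has the renormalization constants of a single Pomeron. In the variables $\psi,\chi=\psi_1\pm\psi_2$ it is our model with $r=1$, $(x,y)=(1,2)$ and only the pair vertex $\chi^{\dagger2}\psi$. Our formulae give there
\begin{gather*}
\cA=\tfrac12-\tfrac{27}{16}\Lambda,\qquad \cB=-\tfrac18+\tfrac98\Lambda,\qquad \cC=-\tfrac7{32}+\tfrac{17}{16}\Lambda,\\
\cN_1=\tfrac32-\tfrac{27}{16}\Lambda,\qquad \cN_2=\tfrac14+\tfrac9{16}\Lambda,\\
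T_1=2-\tfrac{27}4\Lambda,\qquad T_2=\tfrac34+\tfrac{45}8\Lambda,\qquad T_3=\tfrac34+\tfrac98\Lambda .
\end{gather*}
Hence $\eta_O=\eta_P$, $\zeta_O=\zeta_P$ and $V_2=W_2=0$, as required. At the rapidity-reversed point $(x,y)=(2,1)$ we have $\cN_1=2-\frac{27}8\Lambda$ and $\cN_2=\frac14+\frac{27}8\Lambda$, so that again $V_2=0$.

\emph{Double poles.} Renormalizability requires
\begin{equation}
c[f]=a^2+\big(-3+V_1\,x\partial_x+V_1|_{x\leftrightarrow y}\,y\partial_y+R_1\,r\partial_r\big)a .
\end{equation}
With the last column of (\ref{table}), this holds identically in $x,y,r$ for the coefficients of $\omega$ and $q^2$ and for both vertices. For the coefficient of $\omega$, for example, both sides equal
$\frac{xy}{s^2}\big[xy\frac{s^2+2r^2}{s^4}+(x+y)\frac{2+s}{s^2}-\frac r{2s}\big]$.

\emph{A static source.} At $r=0$ the Odderon is a point source. Free Pomeron exchange must exponentiate, and indeed $I_2$, $I_5$ and $K_2+K_4$ vanish there. For $x=y$ the highest powers of $x$ are governed by the classical equation $\nabla^2\psi=3\lambda\psi^2$, with $\psi^\dagger=-\psi$. Inserting $\psi=\lambda x(R)/(4\pi^2R^2)$ gives $x'=-3ux^2+x''/2$, where the prime is $d/d\ln R$. Iteration yields $x'=-3ux^2+9u^2x^3$, in agreement with (\ref{static}) below.

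\emph{A slow pair.} For $r\to0$ at fixed $\kappa=uxy/r$, Eq.~(\ref{W}) gives $\dot w/w=\kappa-\kappa^2/2$. In this limit Pomeron exchange acts as an instantaneous potential, and the relative motion of the pair has the Hamiltonian $-2r\nabla^2+4uxy/R^2$. Its regular zero-energy solution is $R^{\gamma}$ with $\gamma=\sqrt{1+2\kappa}-1=\kappa-\kappa^2/2+\dots$, which reproduces both terms.

\section{Results}

From now on $x=y$, $w=0$ and $u=u_*$. The stability matrix is block triangular. The eigenvalues belonging to $u$ and $\mu_P$ are those of the pure Pomeron theory. The intercept $\mu_O$ enters $\Gamma_O$ only through $\omega-\mu_O$, so it scales like an energy. To all orders, therefore,
\begin{equation}
\nu_O=1/z ,\label{nu}
\end{equation}
which extends the one-loop results of \cite{BCV,BKV3}. We denote the remaining eigenvalues by $\vartheta_r,\vartheta_x,\vartheta_w$.

\subsection{The fixed point with finite slope ratio}

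The equations $V_1=R_1=0$ give $x=3s^2/(6+2r)$ and $8r^2+3r=9$. The positive solution is the BCV point, $r_0=\frac3{16}(\sqrt{33}-1)$ and $x_0=1.376981$. There
\begin{equation}
J_1\equiv\frac{\partial(V_1,R_1)}{\partial(\ln x,\ln r)}=
\begin{pmatrix}-3/2&1.069297\\ 1/2&-0.103092\end{pmatrix},\qquad
\begin{pmatrix}V_2\\R_2\end{pmatrix}=\begin{pmatrix}0.031414\\0.000836\end{pmatrix}.
\end{equation}
Since $J_1$ is invertible, the fixed point persists. It is displaced by $-uJ_1^{-1}(V_2,R_2)^T$:
\begin{equation}
\delta\ln x=-0.010875\,u,\qquad \delta\ln r=-0.044634\,u .\label{shift}
\end{equation}
This displacement depends on the subtraction scheme, but the exponents do not. Inserting it into (\ref{eta}) and the linearized flow (appendix B), we obtain up to $O(\epsilon^3)$
\begin{equation}
\boxed{\begin{aligned}
\eta_O&=-0.17701\,\epsilon-0.0748\,\epsilon^2, &\qquad \vartheta_r&=-0.06988\,\epsilon-0.0248\,\epsilon^2,\\
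\vartheta_w&=\phantom{-}0.18478\,\epsilon-0.0501\,\epsilon^2, & \vartheta_x&=\phantom{-}0.60424\,\epsilon-0.3455\,\epsilon^2 .
\end{aligned}}\label{resBCV}
\end{equation}
The eigenvalue $\vartheta_r$ belongs to the third relevant direction of \cite{BCV}, and the two-loop term strengthens this instability. The eigenvalue $\vartheta_w$ gives the rate at which Odderon number conservation is restored, and the two-loop term lowers this rate.

\subsection{The flat fixed point}

At $r=0$ we have $L/r^2\to1$ and $\ell=\ln2$. The functions reduce to $V_1=\frac32-3x$ and
\begin{equation}
V_2=9x^2+\Big(1+\frac{\ln2}2\Big)x-\frac{11}4-\frac{9\Lambda}8,\qquad
\eta_O=-x^2u+x^2\Big[(3-2\ln2)x-\frac14\Big]u^2 .\label{static}
\end{equation}
The fixed point lies at $x_*=\frac12+\frac{u}{24}(2\ln2-9\Lambda)$. There
$\eta_O=-\frac u4+(\frac5{16}-\frac13\ln2+\frac38\Lambda)u^2$ and $\vartheta_x=\frac32u-(5+\frac98\Lambda)u^2$. With (\ref{ustar}) this gives, up to $O(\epsilon^3)$,
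\begin{equation}
\boxed{\;\eta_O=-\frac{\epsilon}{12}\Big[1+\frac{49+128\ln2-38\Lambda}{288}\,\epsilon\Big],\qquad
\vartheta_x=\frac\epsilon2-\frac{151-34\Lambda}{576}\,\epsilon^2 .\;}\label{resflat}
\end{equation}

The slope direction can be treated to all orders. Consider an irreducible graph with one Odderon line and vanishing external momenta. Each intermediate state contains $N\ge1$ Pomerons, and the Odderon carries minus the sum of their momenta. By the Cauchy--Schwarz inequality the energy of the state, which is linear in $r$, satisfies
\begin{equation}
E(0)\le E(r)\le(1+Nr)E(0).
\end{equation}
So neither setting $r=0$ nor differentiating in $r$ worsens the power counting of any subintegral. The renormalization constants at $w=0$ are thus smooth at $r=0$ in every order.

Now send the external momentum along the Odderon line. It enters each energy as $rq^2+2rq\cdot p$. The first term is a shift of $\omega$ and does not renormalize the slope. The second contributes to the coefficient of $q^2$ only at order $r^2$. Hence $\zeta_O=O(r)$, and to all orders
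\begin{equation}
\vartheta_r=\zeta_P=2-z>0 .\label{thr}
\end{equation}

This also fixes the shape of the propagator. Near the flat point $r\sim k^{2-z}$, so $\int\zeta_O\,dt$ converges and $\alpha'_O$ tends to a finite, nonzero, nonuniversal limit. With the same routing, $\Gamma_O$ depends on $\omega$ and $q$ only through $\Omega=\omega+\alpha'_Oq^2$ and the vector $\alpha'_Oq$. Choose $k$ by $\alpha'_P(k)k^2=|\Omega|$, so that $k\sim|\Omega|^{1/z}$. In dimensionless form the vector has length $(r\,\alpha'_Oq^2/|\Omega|)^{1/2}$, which vanishes as $k\to0$ at fixed $q^2/\Omega$. At critical intercepts we are left with $\Gamma_O\propto k^{-\eta_O}\Omega$, or
\begin{equation}
\Gamma_O\propto(\omega+\alpha'_Oq^2)^{1-\eta_O/z},\qquad
G_O(Y,q)\propto Y^{-\eta_O/z}\,e^{-\alpha'_Oq^2Y}\label{lin}
\end{equation}
for large rapidity $Y$ at fixed $q^2Y$. The leading Odderon singularity is a branch point moving on a linear trajectory, whereas the Pomeron singularity moves like $|q|^z$.

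\subsection{Summary of our results}

Eqs.~(\ref{nu}), (\ref{resBCV}), (\ref{resflat}) and (\ref{thr}) give the Odderon exponents through $O(\epsilon^2)$. The forward propagators grow like $Y^{-\eta_P/z}$ and $Y^{-\eta_O/z}$, and the ratio of these powers is
\begin{equation}
\frac{\eta_O}{\eta_P}=
\begin{cases}
\dfrac{7+\sqrt{33}}{12}+0.0148\,\epsilon & \text{at the BCV point},\\[3mm]
\dfrac12+\dfrac{3+16\ln2-45\Lambda}{72}\,\epsilon=\dfrac12+0.0159\,\epsilon & \text{at the flat point}.
\end{cases}\label{ratio}
\end{equation}
The one-loop relation $\eta_O=\eta_P/2$ at the flat point is thus not exact. However, the large two-loop corrections to $\eta_O$ and $\eta_P$ almost cancel in both ratios.

\section{Discussion and outlook}

We have extended the $\epsilon$-expansion of the Pomeron--Odderon theory to second order at its two interacting fixed points with conserved Odderon number. These are results about the perturbation series. What follows for $D=2$ is an extrapolation without a controlled error.

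At $\epsilon=2$ the two-loop terms change the anomalous dimensions by more than $80\%$, but they change the ratios (\ref{ratio}) by only $3\%$ and $6\%$. It is therefore natural to combine the ratios with the published Monte Carlo values $-\eta_P/z\simeq0.230$ and $z\simeq1.766$ for directed percolation \cite{VZ}. At the flat point this gives $G_O\sim Y^{0.12}$, to be compared with the one-loop $Y^{1/12}$ of \cite{BKV3}. Odderon exchange then grows with energy but falls relative to Pomeron exchange, like $Y^{-0.11}$. At the BCV point we get $G_O\sim Y^{0.25}$, slightly faster than the Pomeron.

Eq.~(\ref{nu}) gives $\nu_O\simeq0.566$, where \cite{BCV} estimated $0.6$. Evaluated directly at $\epsilon=2$, the third relevant eigenvalue moves from its one-loop value $-0.14$ to $-0.24$, close to the $-0.26$ of the truncations in \cite{BCV}. The eigenvalue $\vartheta_w$ drops from $0.37$ to $0.17$ and stays positive. The series for $\vartheta_x$ alternate strongly and cannot be used at $\epsilon=2$ without resummation.

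Three questions remain open. At the flat point we have worked with $\lambda_3=0$. The $\lambda_3$ direction has no finite eigenvalue there, because its expansion parameter is $u/r$. Its irrelevance was found at one loop in \cite{BKV1,BKV3} and is supported by the repulsive potential of section 3.4, but we have not established it to all orders. Next, the fixed points of \cite{BKV3} with $\lambda=0$ require the terms nonlinear in $\lambda_3$. Finally, for flows towards large $r$ our two-loop functions contain $\ln r$, and these logarithms would have to be resummed.

\appendix
\section{The two-loop integrals}

Let $C=\sum_ic_iX_i$ and $\{i,j,l\}=\{0,1,2\}$, and define
\begin{equation}
\sigma_i=c_j+c_l,\qquad \delta=c_0c_1+c_1c_2+c_2c_0,\qquad L_l=\ln\frac{\sigma_i\sigma_j}{\delta}.
\end{equation}
At $|p_i|=1$ put $p=p_j+ep_i$ with $e=c_l/\sigma_i$. Then $C=\sigma_i(p^2+M^2)$, where $M^2=\delta/\sigma_i^2$ and $M^2+e^2=\sigma_j/\sigma_i$. The basic integral is
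\begin{equation}
\int_p\frac1{(p^2+M^2)^n}=\frac{\Gamma(D/2)\Gamma(n-D/2)}{2\Gamma(n)}M^{D-2n}.
\end{equation}
For $n=1,2,3$ it equals $-M^2(\frac1\epsilon-\frac12\ln M^2)$, $\frac1\epsilon-\frac12-\frac12\ln M^2$ and $1/(4M^2)$, up to $O(\epsilon)$. Hence
\begin{equation}
\fp{\frac1{X_i^3C}}=\frac{\delta}{2\sigma_i^3}\ln\frac\delta{\sigma_i^2},\quad
\fp{\frac1{X_i^2C^2}}=-\frac{1+\ln(\delta/\sigma_i^2)}{2\sigma_i^2},\quad
\fp{\frac1{X_iC^3}}=\frac1{4\sigma_i\delta}.
\end{equation}
A factor $1/X_j$ is combined with $C$ by one Feynman parameter $\xi$:
\begin{align}
\int_p\frac1{X_jC}&=\frac1{\sigma_i}\int_0^1d\xi\,\Big[\frac1\epsilon-\frac12-\frac12\ln\big(\xi M^2+\xi(1-\xi)e^2\big)\Big]\nonumber\\
&=\frac1{\sigma_i\epsilon}+\frac1{2\sigma_i}\Big[1-\ln\frac{\sigma_j}{\sigma_i}-\frac{\delta L_l}{c_l^2}\Big],\\
\int_p\frac1{X_jC^2}&=\frac1{2\sigma_i^2}\int_0^1\frac{d\xi}{M^2+(1-\xi)e^2}=\frac{L_l}{2c_l^2}.
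\end{align}
Finally, $1/(X_0X_1X_2C)=\sum_lc_l/(X_iX_jC^2)$. For $(c_0,c_1,c_2)=(r,1,1)$ we have $\delta=\Delta$, $L_0=L$ and $L_1=L_2=\ell$, which gives (\ref{table}).

\section{Values at the BCV point}

All decimals are evaluations of the closed formulae at $r_0=0.8896055$ and $x_0=1.3769811$, where $L=0.2505691$ and $\ell=0.3073482$.
\[
\begin{array}{c|rrr|rr}
n&I_n&\partial_rI_n&I_n'&K_n&\partial_rK_n\\ \hline
1&-0.0632492&0.0794841& &-0.0794841&-0.0899536\\
2&-0.0516066&-0.0249823&-0.0625967&-0.1049444&0.1585174\\
3&0.0506484&-0.1536741&0.0191107&0.1536741&-0.0952089\\
4&0.0235593&0.1049444&0.0498516&0.1583079&-0.1418585\\
5&0.0317680&0.0242754&0.0410972&&\\
6&0.4481798&-0.1583079&0.4659981&&
\end{array}
\]
From these,
\begin{gather*}
\cA=0.011932,\quad\cB=0.220869,\quad\cC=0.101584,\quad\cN_1=1.117106,\quad\cN_2=0.738559,\\
T_1=0.055072,\quad T_2=3.108212,\quad T_3=2.008141,\quad W_2=1.656374 .
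\end{gather*}
Including the displacement (\ref{shift}) in the one-loop terms,
\[
\eta_O=-0.531023\,u+0.43064\,u^2,\qquad \vartheta_w=0.554347\,u-1.60285\,u^2 .
\]
The $(x,r)$ block of the stability matrix is $-uJ_1-u^2(J_2+J_1')$. Here $J_2$ is the Jacobian of $(V_2,R_2)$ with respect to $(\ln x,\ln r)$, and $uJ_1'$ is the change of $J_1$ under (\ref{shift}):
\[
J_2=\begin{pmatrix}6.35500&-4.11231\\-0.87067&0.33115\end{pmatrix},\qquad
J_1'=\begin{pmatrix}-0.03141&0.00084\\-0.00167&0.00869\end{pmatrix}.
\]
The eigenvalues are $\vartheta_r=-0.209635\,u+0.2126\,u^2$ and $\vartheta_x=1.812727\,u-6.8760\,u^2$. Substituting $u_*=\epsilon/3+0.230896\,\epsilon^2$ gives (\ref{resBCV}).

\end{document}
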